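\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Image partition regularity without a kernel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every finite image partition regular matrix $A$ is implied by a kernel
partition regular system of equations, in the sense that each solution of the
system in non-zero integers contains an image of $A$. Does this remain true
for infinite matrices, over the integers or over other proper subgroups of the
rationals? Hindman, Leader and Strauss asked this in their work on duality.

We construct a counterexample over the integers. The construction works over
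every subgroup of the rationals that fails to be divisible by at least two
primes.
\end{abstract}

\section{Introduction}

Throughout, matrices have rational entries, countably many rows and columns,
and finitely many non-zero entries in each row. Let $S$ be a non-trivial
subgroup of $\Q$. A matrix $D$ is \emph{kernel partition regular over $S$} if,
for every finite colouring of $S\setminus\{0\}$, the system $Ds=0$ has a
solution whose entries all lie in one colour class. An \emph{image} of a matrix
$A$ is the set of entries of a vector $Az$, where $z$ has entries in $S$. We
say that $A$ is \emph{weakly image partition regular over $S$} if, for every
finite colouring of $S\setminus\{0\}$, some colour class contains an image
of~$A$.

A statement of the second kind can often be deduced from one of the first. For
example, take $S=\Z$ and the expressions $2a$, $b$ and $2a+b$. The equation
$s_1+s_2=s_3$ is not quite enough, since its solution $(1,1,2)$ contains no
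image. But the system
\[
 s_1+s_2=s_3, \qquad s_1=2s_4-2s_5
\]
is kernel partition regular by Rado's theorem \cite{Rado}, and each of its
integer solutions does contain an image. The two extra variables serve only to
certify that $s_1$ is even.

For finite matrices over $\Z$ something of this sort can always be done; this
is essentially part of Deuber's proof of Rado's conjecture \cite{Deuber}.
Hindman, Leader and Strauss extended it to finite matrices over other subgroups
\cite[Theorem~2.11]{hls}, and showed that over $\Q$ itself it holds for
infinite matrices as well \cite[Theorem~2.8]{hls}. They asked about the case
that is left.

\begin{question}[{\cite[Question~2.12]{hls}}]\label{q}
Let $S$ be a non-trivial proper subgroup of $\Q$, and let $A$ be an infinite
matrix that is weakly image partition regular over $S$. Must there be a matrix
$D$, kernel partition regular over $S$, such that every solution of $Ds=0$ in
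$S\setminus\{0\}$ has an image of $A$ among its entries?
\end{question}

[In \cite{hls} it is asked whether this holds for some or all such $S$. The
numbering is that of the arXiv version.]

The obvious candidate for $D$ records the linear dependences between the rows
of $A$, but this loses any divisibility conditions built into $A$. Barber and
Leader \cite{bl} showed that the loss is real: two infinite matrices can have
the same dependences although only one of them is weakly image partition
regular over $\Z$. Question~\ref{q} leaves much more room. The system $D$ may
have any number of extra variables, and the position of the image inside $s$
may depend on $s$. We show that even this is not enough.

\begin{theorem}\label{main}
Let $S$ be a subgroup of $\Q$ such that $pS\neq S$ for at least two primes $p$
(for instance, $S=\Z$). Then there is an integer matrix $A$, weakly image
partition regular over $S$, with the following property. For every matrix $D$
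that is kernel partition regular over $S$, the system $Ds=0$ has a solution in
$S\setminus\{0\}$ whose entries contain no image of $A$.
\end{theorem}

The only non-trivial proper subgroups to which this does not apply are the
multiples of the local rings $\Z_{(p)}=\{a/b: p\nmid b\}$. We do not know the
answer to Question~\ref{q} for these.

\section{The counterexample}

Fix distinct primes $p$ and $q$ with $pS\neq S$ and $qS\neq S$, and write
$\nu_p$ for the $p$-adic valuation. We first normalise $S$. If $a,b\in S$ and
$\nu_p(b)<\nu_p(a)$ then $a/p$ lies in the cyclic group generated by $a$ and
$b$. So $\nu_p$ is bounded below on $S$, and likewise so is $\nu_q$. Take
elements of $S$ attaining the two minima, and let $g$ generate the group that
they span. Replacing $S$ by $g^{-1}S$, which does not affect the statement of
the theorem, we may assume that
\[
 \Z\subseteq S, \qquad\text{and}\qquad
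 \nu_p(t)\geq 0,\quad \nu_q(t)\geq 0 \quad\text{for all } t\in S.
\]

We describe $A$ by listing the expressions given by its rows. The variables are
$x$, $y$, $u_j$ and $z_{jk}$, for $1\leq j\leq k$, and we use the abbreviation
\[
 w_{jk}=z_{jk}-pz_{j,k+1}.
\]
For each $j$, choose an integer $c_j$ with $c_j\equiv 0 \pmod{p^j}$ and
$c_j\equiv 1\pmod{q^j}$. The expressions are
\begin{gather}
 x, \qquad c_jx+(pq)^ju_j, \label{congruence}\\
 y+w_{jk},\qquad y-w_{jk}, \label{symmetric}\\
 x+(p^k-1)w_{jk}, \label{position}\\
 p^jz_{jj}. \label{deep}
\end{gather}
(Writing congruence conditions into a system by rescaling its variables is a
device also used in \cite{bl}.)

One should think of the $w_{jk}$ as the base $p$ digits of the number in
\eqref{deep}. The expressions \eqref{symmetric} let a colouring confine these
digits to a finite set, and \eqref{position} lets it make them vanish over
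very long ranges of $k$. A system of equations that can always be solved in
numbers with such long gaps must have many bounded solutions. From these we
shall assemble a solution that avoids the pattern \eqref{congruence}.

\begin{proposition}\label{regular}
The matrix $A$ is weakly image partition regular over $S$.
\end{proposition}

\begin{proof}
It is enough to show that, for any colouring $\chi$ of $\N$ with $r$ colours,
there are integer values of the variables for which all the expressions lie in
one colour class. By Brauer's theorem \cite{Brauer} there is an $R$ such that
every $r$-colouring of $\{1,\dots,R\}$ has a colour class containing a set of
the form $\{a,\,b-a,\,b,\,b+a\}$. Define a finite colouring $\psi$ of $\N$ by
\[
 \psi(n)=\bigl(\chi(p^n),\chi(2p^n),\dots,\chi(Rp^n)\bigr).
\]

We claim that there is an $n$ such that every $d\in\N$ has a positive multiple
$k$ with $\psi(n+k)=\psi(n)$. If not, each $n$ fails for some $d=d(n)$. Put
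$n_1=1$ and $n_{i+1}=n_i+d(n_1)\cdots d(n_i)$. Whenever $i<i'$, the difference
$n_{i'}-n_i$ is a positive multiple of $d(n_i)$. So the $n_i$ all have
different colours under $\psi$, which is impossible.

Fix such an $n$, take $a$ and $b$ for the colouring $m\mapsto\chi(mp^n)$, and
set $x=ap^n$ and $y=bp^n$. Then $x$, $y-x$, $y$ and $y+x$ lie in one class $C$
of $\chi$. For each $j$, the claim with $d=j(q-1)q^{j-1}$ gives $k_j\geq j$
such that
\[
 p^{k_j}x\in C \qquad\text{and}\qquad p^{k_j}\equiv c_j \pmod{(pq)^j}.
\]
Let $u_j=(p^{k_j}-c_j)x/(pq)^j$. Let $z_{jk}=p^{k_j-k}x$ for
$j\leq k\leq k_j$, and $z_{jk}=0$ for $k>k_j$. Then $w_{jk}=x$ if $k=k_j$, and
$w_{jk}=0$ otherwise. Hence every expression equals $x$, $y$, $y\pm x$ or some
$p^{k_j}x$, and so lies in $C$.
\end{proof}

We now look for solutions of $Ds=0$ that contain no image of $A$. A solution is
\emph{bounded} if its entries are bounded in absolute value. It may have some
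entries equal to zero.

\begin{proposition}\label{assemble}
Suppose that every variable of the system $Ds=0$ is non-zero in some bounded
integer solution. Then there is a solution in non-zero integers whose entries
contain no image of $A$.
\end{proposition}

\begin{proof}
Index the variables by $1,2,\dots$. For each $i$, let $\delta^{(i)}$ be a
bounded integer solution that vanishes in all coordinates before $i$ but not in
coordinate $i$. If there is no such solution, let $\delta^{(i)}=0$.

We first check that for each coordinate $e$ there is an $i\leq e$ with
$\delta^{(i)}_e\neq 0$. Suppose not, and take a bounded integer solution
$\delta$ with $\delta_e\neq0$. For $i=1,\dots,e-1$ in turn, if $\delta_i\neq0$
then $\delta^{(i)}_i\neq0$, and we replace $\delta$ by
$\delta^{(i)}_i\delta-\delta_i\delta^{(i)}$. This clears coordinate $i$, keeps
the earlier coordinates zero, and keeps coordinate $e$ non-zero. The final
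$\delta$ shows that $\delta^{(e)}_e\neq0$, a contradiction.

Choose positive integers $a_1<a_2<\cdots$ so that $2^{a_{i+1}}>R_i$, where
$R_i$ is the largest absolute value of an entry of the bounded solution
\[
 t^{(i)}=\sum_{h\leq i}(pq)^{a_h}\delta^{(h)}.
\]
Coordinate $e$ of $t^{(i)}$ is constant for $i\geq e$; call its value $t_e$.
Each equation involves only finitely many variables, so $t$ is a solution. In
the sum defining $t_e$, the last non-zero term is larger in absolute value than
the sum of the earlier terms, so $t_e\neq 0$.

Suppose that the entries of $t$ contain an image of $A$. Then $x=t_e$ for some
$e$, and so $|x|\leq R_e$. Put $j=a_{e+1}$, and take $f$ with
$t_f=c_jx+(pq)^ju_j$. Since $u_j\in S$, we have
\[
 t_f\equiv 0\pmod{p^j} \qquad\text{and}\qquad t_f\equiv x\pmod{q^j}.
\]
On the other hand, $t_f\equiv t^{(e)}_f \pmod{(pq)^j}$ and
$|t^{(e)}_f|\leq R_e<2^j$. The first congruence therefore gives $t^{(e)}_f=0$,
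and the second then gives $q^j\mid x$. As $|x|<2^j$, this means that $x=0$, a
contradiction.
\end{proof}

For the remaining systems we shall find a suitable solution by colouring. The
\emph{height} of a rational $a/b$ in lowest terms is $\max(|a|,|b|)$. Call a
rational $t$ \emph{$(B,G)$-small} if $\nu_p(t-\ell)\geq G$ for some rational
$\ell$ of height at most $B$.

\begin{proposition}\label{compact}
Suppose that the $i$th variable is zero in every bounded integer solution of
$Ds=0$. Then for each $B\in\N$ there is a $G\in\N$ with the following property:
there is no rational solution $s$ in which every entry is $(B,G)$-small and
$s_i$ is non-zero of height at most $B$.
\end{proposition}

\begin{proof}
Suppose that for some $B$ there is such a solution $s^G$ for every $G$. Choose
a vector $\ell^G$ of rationals of height at most $B$ such that
$\nu_p(s^G_e-\ell^G_e)\geq G$ for all $e$, taking $\ell^G_i=s^G_i$. There are
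only finitely many rationals of height at most $B$. So, along some sequence of
values of $G$ tending to infinity, each coordinate of $\ell^G$ is eventually
constant. Let $\ell$ be the limit, and note that $\ell_i\neq0$.

Let $(d_e)$ be a non-zero row of $D$. For all large $G$ in the sequence,
\[
 \nu_p\Bigl(\sum_e d_e\ell_e\Bigr)
 =\nu_p\Bigl(\sum_e d_e(\ell^G_e-s^G_e)\Bigr)
 \geq G+\min_e\nu_p(d_e).
\]
Hence $D\ell=0$. But now $B!\,\ell$ is a bounded integer solution whose $i$th
entry is non-zero.
\end{proof}

To control the digits $w_{jk}$ we need a colouring with no infinite
monochromatic symmetric set. Colourings of this kind were studied by Banakh and
Protasov \cite{bp}; we give a direct construction. For $S=\Z$ it would suffice
to colour by sign.

\begin{lemma}\label{asymmetric}
There is a finite colouring of $\Q$ such that, for each $y\in\Q$, only finitely
many $w\in\Q$ give $y+w$ and $y-w$ the same colour.
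\end{lemma}

\begin{proof}
Let $P(t)$ be the largest prime power dividing the denominator of $t$, with
$P(t)=1$ for integers. Colour $t$ first by its sign. If $P(t)=\pi^a>1$, with
$\pi$ prime, then $\pi^at$ is a $\pi$-adic unit. Put $M=\pi$ if $\pi$ is odd
and $M=4$ if $\pi=2$, and record also whether the least positive residue of
$\pi^at$ mod $M$ is below or above $M/2$.

If $|w|>|y|$ then $y+w$ and $y-w$ have opposite signs. If $P(w)=\pi^a>4P(y)$
then $P(y\pm w)=\pi^a$ and $\pi^a(y\pm w)\equiv\pm\pi^aw \pmod M$, so again the
two colours differ. Only finitely many $w$ satisfy both $|w|\leq|y|$ and
$P(w)\leq4P(y)$.
\end{proof}

The next result says that we can force every monochromatic image of $A$ into a
colour class with gaps as long as we please.

\begin{proposition}\label{gaps}
Let $G\colon\N\to\N$ be any function. There is a finite colouring of
$S\setminus\{0\}$ such that, if a colour class $C$ contains an image of $A$,
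then for infinitely many $B$ every element of $C$ is $(B,G(B))$-small.
\end{proposition}

\begin{proof}
Define $n_0=1$ and, for $m\geq 0$,
\[
 B_m=p^{2n_m},\qquad G_m=G(B_m),\qquad n_{m+1}=n_m+G_m+m.
\]
Say that $t$ has \emph{level} $m$ if $p^{n_m}\leq|t|<p^{n_{m+1}}$, and give
level $0$ also to those $t$ with $|t|<p$. We colour $t$ by recording
\begin{enumerate}
 \item[(i)] its colour from Lemma~\ref{asymmetric};
 \item[(ii)] the parity of its level;
 \item[(iii)] whether it is $(B_m,G_m)$-small for every even $m$, and whether
 it is $(B_m,G_m)$-small for every odd $m$.
\end{enumerate}

Suppose that the class $C$ contains an image of $A$. Call $m$ \emph{unused} if
its parity is opposite to that of the levels of the elements of $C$. We shall
find a single element of $C$ that is $(B_m,G_m)$-small for every unused $m$. By
(iii) the same is then true of all of $C$, which proves the proposition.

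By (i) and \eqref{symmetric}, all the $w_{jk}$ lie in one finite set $W$. For
each $w\in W$ we have $p^{-k}|x+(p^k-1)w|\to|w|$ as $k\to\infty$. So there is
an $L\in\N$ such that
\[
 p^{k-L}\leq|x+(p^k-1)w|<p^{k+L}
\]
for all $k\geq L$ and all non-zero $w\in W$. It follows that
\begin{equation}\label{vanish}
 w_{jk}=0 \quad\text{whenever $m$ is unused and } n_m+L\leq k\leq n_{m+1}-L,
\end{equation}
since otherwise the expression \eqref{position} would have level $m$.

Now let
\[
 \ell_{jm}=\sum_{j\leq k<G_m}p^kw_{jk}.
\]
If $j<G_m$ then the sum telescopes, giving
$p^jz_{jj}-\ell_{jm}=p^{G_m}z_{j,G_m}$. If $j\geq G_m$ then $\ell_{jm}=0$. As
the variables lie in $S$, in both cases
\begin{equation}\label{close}
 \nu_p(p^jz_{jj}-\ell_{jm})\geq G_m .
\end{equation}

Suppose that $m$ is unused and $m\geq L$. Then $G_m\leq n_{m+1}-L$, so by
\eqref{vanish} only terms with $k<n_m+L$ contribute to $\ell_{jm}$. Since $W$
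is finite, the height of $\ell_{jm}$ is therefore at most $Kp^{n_m}$, where $K$
depends only on $p$, $W$ and $L$. Hence there is an $m_0$, independent of $j$,
such that $\ell_{jm}$ has height at most $B_m$ for all unused $m\geq m_0$.
Finally, choose $j$ so that $j\geq G_m$ for all $m<m_0$. For these $m$ we have
$\ell_{jm}=0$. So, by \eqref{close}, the element $p^jz_{jj}$ of $C$ is
$(B_m,G_m)$-small for every unused $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{regular}, $A$ is weakly image partition regular over $S$.
Let $D$ be kernel partition regular over $S$. If every variable is non-zero in
some bounded integer solution of $Ds=0$, then Proposition~\ref{assemble} gives
the solution we want.

So suppose that the $i$th variable is zero in every bounded integer solution.
For each $B$ let $G(B)$ be given by Proposition~\ref{compact}, and colour
$S\setminus\{0\}$ as in Proposition~\ref{gaps}. Since $D$ is kernel partition
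regular over $S$, there is a solution $s$ with all its entries in one class
$C$. If these entries contained an image of $A$, there would be a $B$, larger
than the height of $s_i$, for which every entry of $s$ is $(B,G(B))$-small.
This contradicts the choice of $G(B)$.
\end{proof}

We end by noting what Proposition~\ref{gaps} says about colourings of the
integers. The $(B,G)$-small integers occupy at most $3B^2$ residue classes mod
$p^G$. Taking $G(B)$ with $p^{G(B)}\geq B^3$, we obtain a finite colouring of
$\Z\setminus\{0\}$ in which every class containing an image of $A$ has upper
Banach density zero. Thus, although $A$ has a monochromatic image in every
finite colouring, it need not have one in any class of positive density.

\end{document}
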